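\documentclass[12pt]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}:}
\newcommand{\pf}[1]{\medskip\noindent\textsl{#1}:}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}

\begin{document}

\title{The critical hypersurface in the Eliashberg theory of superconductivity:\\ A short proof for dispersive phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Eliashberg model with coupling constant $\lambda$, normalized phonon spectrum $P$ and temperature $T$ is considered. Kiessling, Altshuler and Yuzbashyan showed that its normal state loses stability on the graph of a continuous function $\lambda=\Lambda(P,T)$, that $1/\Lambda$ is the largest eigenvalue of a compact operator, and that $\Lambda$ increases strictly with $T$ when $T$ is large enough. Kondratev and Rens have since removed the restriction on $T$. A short, self-contained proof of the unrestricted statement is given. The crucial fact, that the critical mode decreases with the Matsubara index, is obtained by subtracting two consecutive gap equations at the index where the mode would rise most steeply. This works directly in the infinite system, and it requires no rearrangement inequality, no theorem of Perron--Frobenius type, no iteration and no limit of truncated problems. The identification of the stable region with the normal equilibrium phase, originally an assumption, is reduced to the triangle inequality.
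\end{abstract}

\section{Introduction}\label{sec:intro}

Eliashberg theory \cite{Eli} describes superconductors whose electrons pair by exchanging phonons. Given a coupling constant $\lambda$ and a distribution $P$ of phonon frequencies, one wants to know at which temperatures $T$ the normal state is stable. Kiessling, Altshuler and Yuzbashyan (KAY) treated this question rigorously, first for the $\gamma$ model \cite{KAYI} and then for dispersive phonons \cite{KAYII}. The main result of \cite{KAYII}, divided there into Theorems~1--3, can be summarized as follows.

\begin{quote}
\textsl{The stable and the unstable region are simply connected, and the graph of a continuous function $\lambda=\Lambda(P,T)$ separates them. The number $1/\Lambda(P,T)$ is the largest eigenvalue of an explicit compact self-adjoint operator $\fK(P,T)$. For $T\geq T_*(P)$ the function $\Lambda$ increases strictly with $T$, so that a critical temperature $T_c(\lambda,P)$ exists for large $\lambda$.}
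\end{quote}

\noindent
Kondratev \cite{Kon} and, independently, Rens \cite{RensA} proved the monotonicity for all $T>0$.

The difficulty lies in this monotonicity. Lowering $T$ strengthens the interaction at every frequency transfer, which enlarges the positive pairing terms of $\fK$ but also its negative self-energy terms. Bergmann and Rainer \cite{BR} observed that the pairing terms prevail on positive decreasing sequences. One therefore has to show that the critical mode is such a sequence. In \cite{KAYII,Kon,RensA} this is first done for finite truncations of $\fK$, and a further argument leads to the infinite system.

In the present paper both stages are replaced by one identity, formula (\ref{eq:key}) below, for the difference of two consecutive gap equations. If the mode rose anywhere, the two sides of this identity would have opposite signs at the index of steepest ascent. The remaining steps are elementary, and all of them are carried out. Apart from standard facts of real analysis, we use only the spectral theorem for compact self-adjoint operators.

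We first recall the model and state the results, then give the proofs. A closer comparison with earlier work is made in section~\ref{sec:summary}.

\section{The Bloch spin-chain model}\label{sec:model}

We adopt the setting of \cite{KAYII}, with $k_{\rm B}=\hbar=1$. Thus $\cP$ consists of the probability measures on $(0,\infty)$ with bounded support and with a density that is $\propto\omega$ near $0$. The proofs of the theorems use only that $\cP$ is a convex set of probability measures on $(0,\infty)$ with finite second moments. Angular brackets around a function of $\omega$ denote its $P$-average.

No topology on $\cP$ is specified in \cite{KAYII}. We write $P_j\to P$ if $P_j$ converges weakly to $P$ and the second moments converge. For spectra with a common frequency cutoff this is just weak convergence. Some control of high frequencies is necessary; see Remark~2.

The interaction at frequency transfer $2\pi Tk$, $k\in\ZZ$, is $\lambda a_k$, where
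\begin{equation}\label{eq:a}
a_k=a_k(P,T):=\Big\langle\frac{\varpi^2}{\varpi^2+k^2}\Big\rangle=a_{-k},\qquad \varpi:=\frac{\omega}{2\pi T}.
\end{equation}
For $k\geq1$ this number decreases strictly in $k$ and in $T$, and
\begin{equation}\label{eq:abound}
0<a_k<\langle\varpi^2\rangle/k^2 .
\end{equation}
The value of $a_0$ is immaterial, because it will always multiply zero.

In the spin-chain formulation of Yuzbashyan and Altshuler \cite{YA}, a state is a sequence $\Theta=(\theta_n)_{n\geq0}$ of angles in $[-\pi,\pi]$, and the normal state is $\Theta=0$. Up to a positive factor the condensation energy is \cite[Sect.~4]{KAYII}
\begin{align}\label{eq:K}
K(\Theta)={}&\sum_n(2n+1)(1-\cos\theta_n)+\frac\lambda2\sum_{n,m}a_{n-m}\big(1-\cos(\theta_n-\theta_m)\big)\\
&-\frac\lambda2\sum_{n,m}a_{n+m+1}\big(1-\cos(\theta_n+\theta_m)\big).\notag
\end{align}
Sums over $n$ and $m$ run through $\NN_0=\{0,1,2,\dots\}$. A state is \textsl{admissible} if these series converge. Since $\sum_k a_k<\infty$, this means that $\Theta$ lies in the Hilbert space $\cH$ with norm $\|\Theta\|_\cH^2:=\sum_n(2n+1)\theta_n^2$. An \textsl{equilibrium state} is an admissible minimizer of $K$. It is \textsl{superconducting} if it differs from $0$.

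Replacing $1-\cos t$ by $t^2/2$ in (\ref{eq:K}) gives the second-order part $\frac12Q$ of $K$, where
\begin{align}
Q(\Theta)&:=\|\Theta\|_\cH^2-\lambda\langle\Theta,\fA\Theta\rangle,\label{eq:Q}\\
\langle\Theta,\fA\Theta\rangle&=\frac12\sum_{n,m}\big[a_{n+m+1}(\theta_n+\theta_m)^2-a_{n-m}(\theta_n-\theta_m)^2\big].\label{eq:form}
\end{align}
Here $\langle\cdot\,,\cdot\rangle$ is the inner product of $\ell^2(\NN_0)$, and $\fA$ is the symmetric operator
\begin{equation}\label{eq:A}
(\fA\Theta)_n:=\sum_m\big[a_{n-m}(\theta_m-\theta_n)+a_{n+m+1}(\theta_m+\theta_n)\big].
\end{equation}
The normal state is \textsl{linearly stable} if $Q>0$ on $\cH\setminus\{0\}$. It is \textsl{unstable against superconducting perturbations} if $Q(\Theta)<0$ for some $\Theta\in\cH$ with all $\theta_n\in[0,\frac\pi2]$.

\section{Main results}\label{sec:main}

The first three theorems contain Theorems~1--3 of \cite{KAYII} and are numbered accordingly.

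\head{Theorem~1} \textsl{There is a continuous function $\Lambda:\cP\times(0,\infty)\to(0,\infty)$ such that the normal state is linearly stable for $\lambda<\Lambda(P,T)$ and unstable against superconducting perturbations for $\lambda>\Lambda(P,T)$. These two regions of the positive $(\lambda,P,T)$ cone are simply connected, and their common boundary $\mathscr S_c$ is the graph of $\Lambda$. In the first region the normal state is the only equilibrium state. In the second region equilibrium states exist, and all of them are superconducting.}

\medskip
In \cite{KAYII} the assertions about equilibrium rest on the assumption that the phase transition is continuous. We do not make this assumption.

\head{Theorem~2} \textsl{For each $P\in\cP$ the map $T\mapsto\Lambda(P,T)$ is a strictly increasing bijection of $(0,\infty)$ onto itself. Hence $\mathscr S_c$ is also a graph $T=T_c(\lambda,P)$ over all pairs $(\lambda,P)$. The normal state is linearly stable for $T>T_c$ and unstable for $T<T_c$.}

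\medskip
Thus the thresholds $T_*(P)$ and $\lambda_*(P)$ of \cite{KAYII} are not needed.

\head{Theorem~3} \textsl{The matrix
\begin{equation}\label{eq:Kop}
\fK(P,T)_{nm}:=\frac{(1-\delta_{nm})a_{n-m}+a_{n+m+1}-2\delta_{nm}\sum_{k=1}^na_k}{\sqrt{(2n+1)(2m+1)}}
\end{equation}
defines a compact self-adjoint operator on $\ell^2(\NN_0)$. Its largest eigenvalue $\fk(P,T)$ is positive and simple, it has an eigenvector with positive entries, and
\begin{equation}\label{eq:VP}
\Lambda(P,T)=1/\fk(P,T).
\end{equation}}

The matrix (\ref{eq:Kop}) is the operator $-\fK_1+\fK_2+\fK_3$ of \cite{KAYII}. Let $\fk^{(N)}(P,T)$ be the largest eigenvalue of its upper left $N\times N$ block, and let $\fg(2)$ be the largest eigenvalue of (\ref{eq:Kop}) with $k^{-2}$ in place of $a_k$. Put
\begin{equation}
\lambda_N:=\Big(-1+2\sum_{n<N}\frac1{2n+1}\Big)^{-1}.
\end{equation}
The following bounds, known from \cite{KAYII,Kon,RensA}, come at almost no extra cost.

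\head{Theorem~4} \textsl{For $\lambda>\lambda_N$ the equation $\lambda\fk^{(N)}(P,T)=1$ has exactly one solution $T=T_c^{(N)}(\lambda,P)$. These solutions increase strictly with $N$ and converge to $T_c(\lambda,P)$. Moreover, $\fg(2)\leq\pi^2/3$ and
\begin{equation}\label{eq:upper}
T_c(\lambda,P)<\tfrac1{2\pi}\sqrt{\fg(2)\langle\omega^2\rangle\lambda}\,,
\end{equation}
and the ratio of the two sides tends to $1$ as $\lambda\to\infty$.}

\section{Stability analysis of the normal state}\label{sec:stab}

\subsection{The largest eigenvalue}

Let $a=(a_k)_{k\geq1}$ be any summable sequence, with $a_{-k}:=a_k$. Collecting the coefficient of $a_k$ in (\ref{eq:A}) gives $\fA=\fA[a]=\sum_{k\geq1}a_k\fA_k$, where
\begin{equation}\label{eq:Ak}
(\fA_k\Theta)_n=
\begin{cases}
\theta_{n+k}+\theta_{k-1-n}, & n<k,\\
\theta_{n+k}+\theta_{n-k}-2\theta_n, & n\geq k.
\end{cases}
\end{equation}
The matrix $\fA_k$ is symmetric and its absolute row sums are at most $4$. Hence $\|\fA[a]\|\leq4\|a\|_1$ on $\ell^2$.

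By (\ref{eq:Ak}), the entries of $\fA$ are the numerators in (\ref{eq:Kop}). Therefore $\fK=\fD^{-1/2}\fA\fD^{-1/2}$ with $\fD:={\rm diag}(1,3,5,\dots)$. As $\fD^{-1/2}$ is compact, $\fK$ is compact and self-adjoint.

For $N\in\NN\cup\{\infty\}$ define
\begin{equation}\label{eq:sup}
\fk^{(N)}[a]:=\sup\big\{\langle\Theta,\fA[a]\Theta\rangle:\ \|\Theta\|_\cH=1,\ \theta_n=0\text{ for }n\geq N\big\},
\end{equation}
and write $\fk=\fk^{(\infty)}$. Theorems~1--3 concern $N=\infty$, and the arguments treat that case directly. Finite $N$ is carried along for the sake of Theorem~4 and of one explicit lower bound. The norm estimate gives
\begin{equation}\label{eq:lip}
\big|\fk^{(N)}[a]-\fk^{(N)}[b]\big|\leq4\|a-b\|_1 .
\end{equation}

\head{Proposition~1} \textsl{Let all $a_k>0$. Then $\fk^{(N)}=\fk^{(N)}[a]$ is positive and is the largest eigenvalue of the $N\times N$ block of $\fK$. It is simple. The supremum (\ref{eq:sup}) is attained at a sequence $\Theta$ that satisfies}
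\begin{equation}\label{eq:gap}
\fk^{(N)}(2n+1)\theta_n=(\fA\Theta)_n\quad\text{and}\quad\theta_n>0\qquad\text{for all }n<N.
\end{equation}

\pf{Proof} The trial sequence $(1,0,0,\dots)$ gives $\fk^{(N)}\geq a_1>0$. In the variable $\Xi=\fD^{1/2}\Theta$, formula (\ref{eq:sup}) is the Rayleigh principle for a compact self-adjoint operator. So $\fk^{(N)}$ is its largest eigenvalue, and the maximizers are the normalized solutions of the linear equations in (\ref{eq:gap}).

The off-diagonal entries of $\fA$ are positive. Hence, if $\Theta$ is a maximizer, so is $|\Theta|:=(|\theta_n|)_n$. If $\theta_n=0$ for some $n<N$, the $n$-th equation for $|\Theta|$ would read $0=\sum_{m\neq n}\fA_{nm}|\theta_m|$, whose right side is positive. Thus no maximizer vanishes at any $n<N$, and $|\Theta|$ satisfies (\ref{eq:gap}). The eigenvalue is simple, because an eigenspace of dimension two or more would contain a non-zero vector with $\theta_0=0$. \QED

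\subsection{Proof of Theorems~1 and~3}

Take $a=a(P,T)$ and define $\Lambda$ by (\ref{eq:VP}).

\pf{Stability} By Proposition~1, the minimum of $Q$ on the unit sphere of $\cH$ is $1-\lambda\fk$. It is attained at a sequence with $0<\theta_n\leq1$ for all $n$, which is a superconducting perturbation. This proves the stability criterion, and with it Theorem~3.

\pf{Continuity and connectedness} Let $(P_j,T_j)\to(P,T)$. The integrand in (\ref{eq:a}) is bounded and continuous in $\omega$, and its $T$-derivative is at most $1/(2T)$ in modulus. So $a_k(P_j,T_j)\to a_k(P,T)$ for every $k$. By (\ref{eq:abound}) and dominated convergence this holds in $\ell^1$, and (\ref{eq:lip}) shows that $\fk$ and $\Lambda$ are continuous.

Consequently $(\lambda,P,T)\mapsto(\lambda\fk(P,T),P,T)$ is a homeomorphism of the cone onto itself. It maps the two regions onto the convex sets $\{\lambda<1\}$ and $\{\lambda>1\}$, and the graph of $\Lambda$ onto their common boundary. Both regions are therefore contractible, hence simply connected.

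\pf{Equilibrium} With $z_n:=e^{i\theta_n}-1$, formula (\ref{eq:K}) becomes
\begin{equation}\label{eq:Kz}
2K(\Theta)=\|z\|_\cH^2+\frac\lambda2\sum_{n,m}\big[a_{n-m}|z_n-z_m|^2-a_{n+m+1}|z_n-\bar z_m|^2\big].
\end{equation}
Since $|z_n-z_m|\geq\big||z_n|-|z_m|\big|$ and $|z_n-\bar z_m|\leq|z_n|+|z_m|$, comparison with (\ref{eq:form}) yields
\begin{equation}
2K(\Theta)\geq Q(|z|)\geq(1-\lambda\fk)\|z\|_\cH^2 .
\end{equation}
For $\lambda<\Lambda$ the normal state is thus the unique minimizer of $K$.

Let $\lambda>\Lambda$, and let $\Theta$ be the sequence of Proposition~1. By dominated convergence, $2\eps^{-2}K(\eps\Theta)\to Q(\Theta)<0$ as $\eps\to0$. So the normal state is not a minimizer.

It remains to see that a minimizer exists. The double sum in (\ref{eq:Kz}) is a bounded real quadratic form of $z\in\ell^2$, and $|z_n|\leq2$. Hence, for some constants $C$ and $C'$,
\[
2K\geq\sum_n(2n+1-C)|z_n|^2\geq\tfrac12\|z\|_\cH^2-C'.
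\]
A minimizing sequence of $z$'s is therefore bounded in $\cH$, and a subsequence converges in $\ell^2$. The constraints $|1+z_n|=1$ and the double sum pass to the limit, and Fatou's lemma applies to $\|z\|_\cH^2$. The limit is a minimizer. \QED

\section{From $\Lambda(P,T)$ to $T_c(\lambda,P)$}\label{sec:Tc}

This section proves Theorem~2. The next proposition is the central step.

\head{Proposition~2} \textsl{Let $a$ be positive, summable and non-increasing. Then the sequence $\Theta$ of Proposition~1 is non-increasing.}

\pf{Proof} Write (\ref{eq:A}) at $n+1$ and at $n$. At $n+1$, separate the term $m=0$ from the sum with kernel $a_{n+1-m}$. At $n$, separate it from the sum with kernel $a_{n+m+1}$. After relabelling,
\begin{align*}
(\fA\Theta)_{n+1}&=a_{n+1}(\theta_0-\theta_{n+1})\\
&\qquad+\sum_m\big[a_{n-m}(\theta_{m+1}-\theta_{n+1})+a_{n+m+2}(\theta_m+\theta_{n+1})\big],\\
(\fA\Theta)_{n}&=a_{n+1}(\theta_0+\theta_{n})\\
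&\qquad+\sum_m\big[a_{n-m}(\theta_{m}-\theta_{n})+a_{n+m+2}(\theta_{m+1}+\theta_{n})\big].
\end{align*}
All series converge absolutely. With $d_m:=\theta_{m+1}-\theta_m$, subtraction gives
\begin{align}\label{eq:key}
(\fA\Theta)_{n+1}-(\fA\Theta)_n={}&-a_{n+1}(\theta_n+\theta_{n+1})\\
&+\sum_{m\neq n}(a_{n-m}-a_{n+m+2})(d_m-d_n).\notag
\end{align}

Suppose that some $d_m$ is positive. Since $d_m\to0$, there is a largest one, say $d_n$. As $a_{n-m}\geq a_{n+m+2}$, no term on the right of (\ref{eq:key}) is positive. But $\theta_{n+1}>\theta_n\geq0$, so $n+1<N$, and by (\ref{eq:gap}) the left side equals
\[
\fk^{(N)}\big[(2n+3)\theta_{n+1}-(2n+1)\theta_n\big]>0 .
\]
This is a contradiction. \QED

\head{Remark~1} \textsl{The self-energy terms, which make the monotonicity in $T$ non-obvious, are what makes this argument work. They turn $d_m$ into $d_m-d_n$ in (\ref{eq:key}), and so no estimate of the sum is needed.}

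\medskip
The comparison principle of \cite{Kon,RensA} is an immediate consequence.

\head{Proposition~3} \textsl{Let $a$ be as in Proposition~2, and let $b$ be summable with $b_k>a_k$ for all $k\geq1$. Then $\fk^{(N)}[b]>\fk^{(N)}[a]$.}

\pf{Proof} Let $\Theta$ be the non-negative, non-increasing maximizer for $a$. By (\ref{eq:Ak}),
\begin{equation}\label{eq:ck}
\langle\Theta,\fA_k\Theta\rangle=\sum_{n<k}\theta_n\theta_{k-1-n}+2\sum_{n\geq k}\theta_n(\theta_{n-k}-\theta_n).
\end{equation}
Every term is non-negative, and for $k=1$ the first sum is $\theta_0^2>0$. Using $\Theta$ as a trial sequence for $b$, we find
\[
\fk^{(N)}[b]-\fk^{(N)}[a]\geq\sum_{k\geq1}(b_k-a_k)\langle\Theta,\fA_k\Theta\rangle>0 .
\]
\QED

\pf{Proof of Theorem~2} Each $a_k(P,T)$ with $k\geq1$ decreases strictly in $T$. By Proposition~3, so does $\fk^{(N)}(P,T)$, for every $N\leq\infty$. This function is continuous by (\ref{eq:lip}), and it tends to $0$ as $T\to\infty$ because it is at most $4\|a\|_1$.

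As $T\to0$, each $a_k$ tends to $1$. For finite $N$ the $N\times N$ block of (\ref{eq:Kop}) then tends to $2v\otimes v-I$ with $v_n=(2n+1)^{-1/2}$, as noted in \cite{KAYII}. Hence
\begin{equation}\label{eq:lowT}
\lim_{T\to0}\fk^{(N)}(P,T)=2|v|^2-1=1/\lambda_N .
\end{equation}
Since $\fk\geq\fk^{(N)}$ and $\lambda_N\to0$, we have $\fk(P,T)\to\infty$ as $T\to0$. Thus $\Lambda=1/\fk$ increases continuously and strictly from $0$ to $\infty$. \QED

\head{Remark~2} \textsl{Let $P_s$ be the image of $P$ under $\omega\mapsto s\omega$, and let $0<\eps<1$. Proposition~3 gives $\fk\big((1-\eps)P+\eps P_s,T\big)>\eps\,\fk(P,T/s)$, which diverges as $s\to\infty$. Without control of high frequencies, $\Lambda$ would therefore be discontinuous on $\cP$ even in the total variation norm.}

\section{Upper and lower bounds on $T_c(\lambda,P)$}\label{sec:bounds}

\noindent\textsl{Proof of Theorem~4}: We have just seen that $\fk^{(N)}(P,\cdot)$ decreases continuously and strictly from $1/\lambda_N$ to $0$. This defines $T_c^{(N)}$ for $\lambda>\lambda_N$. A maximizer for $N$ has $\theta_N=0$, so by Proposition~1 it is not a maximizer for $N+1$. Hence $\fk^{(N)}<\fk^{(N+1)}\leq\fk$, and $T_c^{(N)}<T_c^{(N+1)}\leq T_c$. Finitely supported sequences are dense in $\cH$, so $\fk^{(N)}\to\fk$. For any $T<T_c$ it follows that $\lambda\fk^{(N)}(P,T)>1$, that is $T_c^{(N)}>T$, once $N$ is large. Thus $T_c^{(N)}\to T_c$.

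Proposition~3 and (\ref{eq:abound}) give
\begin{equation}\label{eq:kupper}
\fk(P,T)<\fg(2)\langle\varpi^2\rangle ,
\end{equation}
which at $T=T_c$ is (\ref{eq:upper}). As $T\to\infty$, the sequence $a/\langle\varpi^2\rangle$ tends to $(k^{-2})_{k\geq1}$ in $\ell^1$, by dominated convergence. By (\ref{eq:lip}) the ratio of the two sides of (\ref{eq:kupper}) tends to $1$. Since $T_c\to\infty$ as $\lambda\to\infty$, the same holds for (\ref{eq:upper}).

Finally, drop the negative term in (\ref{eq:form}) and use $(\theta_n+\theta_m)^2\leq2\theta_n^2+2\theta_m^2$. This yields $\fk[a]\leq2\|a\|_1$ for every positive summable $a$. In particular $\fg(2)\leq\pi^2/3$. \QED

\head{Remark~3} \textsl{Theorem~6 of \cite{KAYII} bounds $\fk$ by $\fk^{(1)}+B\langle\varpi^2\rangle$, where $B^2=4(2^{1.65}-1)\zeta(1.65)\zeta(4.35)$. It follows from (\ref{eq:kupper}), because $B^2>4\cdot2\cdot\frac32>(\pi^2/3)^2$.}

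\section{Summary and Outlook}\label{sec:summary}

\subsection{Summary}

We have proved Theorems~1--3 of \cite{KAYII}, with the monotonicity valid at all temperatures and without assuming that the transition is continuous. We have not rederived the closed formulas for $\fk^{(N)}$ with $N\leq4$, nor the second-order term of the high-temperature expansion in \cite{KAYII}. Neither is needed here.

The theorems themselves are known, and our contribution is the proof. Its relation to the literature is as follows.

\textsl{Compactness and positivity.} KAY rely on Hilbert--Schmidt estimates from \cite{KAYI} and on the Krein--Rutman theorem. Here $\fK$ is a bounded operator multiplied by compact ones, and positivity comes from the classical replacement of a ground state by its modulus; see \cite[Ch.~11]{LL}. The decomposition by frequency transfer and an $\ell^1$ estimate like (\ref{eq:lip}) also appear in \cite[Lemma~2]{RensA}.

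\textsl{Ordering of the critical mode.} This is where the proofs differ most. KAY apply the Hardy--Littlewood--P\'olya rearrangement inequality to truncations, differentiate the truncated eigenvalues, and invoke analyticity to retain strict monotonicity in the limit. Kondratev uses Perron--Frobenius theory, power iteration and norm convergence of truncated eigenvectors. Rens uses an extremal argument for truncations, followed by weak compactness. Proposition~2 needs only the identity (\ref{eq:key}), and it applies at once to the infinite system. Examining the maximum of a derivative is a familiar device in the theory of maximum principles, but we know of no earlier occurrence of (\ref{eq:key}). Our description of \cite{BR,Kon} and of the ordering step of \cite{RensA} follows the account in \cite[Sects.~1.3--1.5]{RensA}; we have not compared those arguments with ours line by line.

\textsl{Comparison of interactions.} The positivity of (\ref{eq:ck}) on decreasing sequences goes back to Bergmann and Rainer \cite{BR}, and KAY use it for the $\gamma$ model in the proof of their Proposition~4. Proposition~3 and the sharp bound (\ref{eq:upper}) are due to Kondratev \cite{Kon} and Rens \cite{RensA}, and we deduce them from the ordering as they do. The large-$\lambda$ asymptotics of $T_c$ was found by Allen and Dynes \cite{AD}.

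\textsl{Equilibrium.} The equivalence of linear and thermodynamic stability is proved in \cite{RensB} and in concurrent work cited there. A convexity argument in \cite{RensB} also gives uniqueness of the superconducting state and continuity of the transition, which we do not prove. For the part asserted in Theorem~1, the triangle inequality in (\ref{eq:Kz}) and the direct method suffice.

\subsection{Outlook}

The subtraction in Proposition~2 is not tied to the linearization. The Euler--Lagrange equations of $K$ are
\[
(2n+1)\sin\theta_n=\lambda\sum_m\big[a_{n-m}\sin(\theta_m-\theta_n)+a_{n+m+1}\sin(\theta_m+\theta_n)\big].
\]
With $\mu_n:=\frac12(\theta_n+\theta_{n+1})$, the same relabelling gives
\begin{align*}
&\tfrac1{2\lambda}\big[(2n+3)\sin\theta_{n+1}-(2n+1)\sin\theta_n\big]=-a_{n+1}\cos\big(\theta_0-\tfrac{d_n}2\big)\sin\mu_n\\
&\quad+\sum_{m\neq n}\big[a_{n-m}\cos(\mu_m-\mu_n)-a_{n+m+2}\cos(\mu_m+\mu_n)\big]\sin\tfrac{d_m-d_n}2 .
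\end{align*}
If all angles lie in $[0,\frac\pi2]$, the brackets under the sum are non-negative. At a largest positive $d_n$ the left side would again be positive and the right side non-positive. Hence every admissible solution of the nonlinear gap equations with angles in $[0,\frac\pi2]$ is non-increasing. This may be useful for comparing superconducting states at different temperatures.

\end{document}
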